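# Two-sided Facility Location: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** In *Two-sided Facility Location*, a platform posts prices to buyers and wages to sellers in a metric space. It routes those who accept to nearby facilities, each of which must receive equal and sufficiently large volumes of demand and supply. The goal is to maximize gains from trade without running a deficit. Alijani, Banerjee, Gollapudi, Kollias and Munagala gave a $(1+\epsilon)$ approximation that stretches the distance bound by a factor of $4$.

We give a short proof of this theorem, with the same guarantees and slightly fewer programs to solve. Our relaxation has no variables for opening facilities or choosing among prices. To round it, we take a vertex of one auxiliary LP, discard at most one facility, and send every other facility to its nearest center.

## 1 Introduction

A marketplace for rides, rooms or labor wants to match each customer with a provider who is close by, in location or in skill. It also wants its markets to be thick, so that nobody waits long for a partner. The first goal favors many small markets and the second favors a few large ones. Prices tie the two together, because they decide who shows up. Alijani et al. [1] captured this tension in a facility location problem and gave a bicriteria approximation algorithm for it. This paper gives a simpler route to their result.

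### 1.1 High-Level Problem Formulation

The platform sets a price and a wage at each of $n$ nodes, and routes the resulting demand and supply to facilities. There are three requirements:

1. **Distance.** No agent travels farther than $R$.
2. **Thickness.** At each open facility, demand equals supply and is at least $L$.
3. **Weak budget balance.** Total payments from buyers cover total wages.

The objective is *surplus*: the value of the participating buyers minus the cost of the participating sellers. An $(\alpha,\gamma)$ approximation may use distance $\alpha R$, and must meet the other two requirements while obtaining a $1/\gamma$ fraction of the optimal surplus.

### 1.2 Our Results

We give a self-contained proof of the main theorem of [1]: for each constant $\epsilon>0$, there is a $(4,1+\epsilon)$ approximation algorithm (Theorem 4). Let $W_{\max}$ be an upper bound on the surplus. With additive error $\Delta$, our algorithm solves $O\big(n^{\lceil 1/\epsilon\rceil}\log\frac{W_{\max}}{\Delta}\big)$ programs, compared with $O\big(\frac{n^{1/\epsilon}}{\epsilon}\log\frac{nW_{\max}}{\epsilon\Delta}\big)$ in [1]. When the benchmark uses finite sets of prices and wages, as in the main text of [1], these programs are LPs and the additive error disappears. The appendix handles continuous distributions.

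**Techniques.** Three ideas come from [1]: guess about $1/\epsilon$ facilities and cap the surplus of the rest, rescale all variables of a facility together, and merge nearby facilities.

The simplification comes from measuring progress by the *volume traded near a node*, instead of by how far facilities are open and nodes are utilized. Call a node *heavy* if the facilities within distance $R$ of it carry total volume at least $L$. This has the following effects.

- The opening, price-selection and outlier variables of [1] disappear. One homogeneous inequality does their work.
- The structural lemma of [1] distinguishes open facilities, fully used demand and fully used supply. It treats profitable and unprofitable facilities separately, and exchanges the latter in pairs according to their surplus-to-loss ratios. Here there is one condition, being near a heavy node, and it follows from the definition of a vertex.
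- The two rounding phases of [1], with their bookkeeping of touched nodes, become one nearest-center assignment.

We also truncate surplus against a target value. This removes the separate search in [1] for solutions with few facilities, and the constraint on the total surplus of the guessed facilities.

### 1.3 Related Work

**Two-sided Markets.** Maximizing gains from trade under budget balance goes back to Myerson and Satterthwaite [12]. The problem studied here is due to [1] and also appears in [2]. Our comparisons refer to the text of [1], whose proof is the simplest earlier one we know.

**Facility Location.** Lower bounds on facility load were introduced in [7, 10], and were combined with profits in [11] and with outliers in [3]. Clustering around a maximal family of disjoint balls is classical [9, 14].

**Knapsack Constraints and Relaxations.** Guessing the largest items is due to Sahni [13], and Frieze and Clarke [5] combined it with basic LP solutions. Harris et al. [8] round a vertex of an auxiliary LP for knapsack center with outliers. Our relaxation uses perspective functions, a standard device for on/off decisions [4].

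## 2 Problem Statement

Let $(V,c)$ be a metric space with $n$ nodes, each of which is also a candidate facility. Write $B(j)=\{i\in V: c(i,j)\le R\}$. We assume $L>0$, since for $L=0$ the problem is itself a convex program.

**Demand and Supply Functions.** At node $j$, price $p$ attracts a volume $d_jF_j(p)$ of buyers and wage $w$ attracts a volume $s_jH_j(w)$ of sellers. Prices and wages range over bounded intervals. The price $p_{\max}$ and the wage $0$ attract nobody. The distributions are regular, meaning that $qF_j^{-1}(q)$ is concave and $qH_j^{-1}(q)$ is convex.

We treat both sides of the market alike. A *group* $a$ consists of either the buyers or the sellers of one node, and $B(a)$ is the ball around that node. Let $m_a$ be the largest volume the group can generate. For $0\le x\le m_a$, let $\pi_a(x)$ be the price $F_j^{-1}(x/d_j)$ for buyers, and the negated wage $-H_j^{-1}(x/s_j)$ for sellers. At volume $x$, the group contributes surplus and profit
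$$u_a(x)=\int_0^x\pi_a(t)\,dt \qquad\text{and}\qquad g_a(x)=x\,\pi_a(x).$$
Since $\pi_a$ is non-increasing and the distributions are regular,
$$u_a \text{ and } g_a \text{ are concave},\qquad u_a(0)=g_a(0)=0,\qquad g_a\le u_a. \tag{1}$$

**Solutions.** A *solution* sends volume $x_{ia}\ge 0$ from group $a$ to facility $i$, with total $x_a=\sum_i x_{ia}\le m_a$. The totals determine the prices and wages. Each facility $i$ must receive the same volume $v_i$ of buyers and of sellers, and either $v_i=0$ or $v_i\ge L$.

The *radius* of a solution is the longest distance over which it sends positive volume. Its surplus is $\sum_a u_a(x_a)$ and its profit is $\sum_a g_a(x_a)$. Let $OPT$ be the largest surplus of a solution with radius at most $R$ and non-negative profit. Then $OPT\le W_{\max}:=p_{\max}\sum_j d_j$.

**Finite Price Sets.** In the main text of [1], $OPT$ is restricted to given finite sets of prices and wages that include $p_{\max}$ and $0$, while the algorithm is unrestricted. We call this the *finite model* and take its data to be rational.

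In this model, let $m_a$ be the largest volume attainable from the given sets, and replace $u_a$ and $g_a$ by their linear interpolations between the attainable volumes. This preserves (1) and $OPT$. By concavity the interpolations lie below the true functions, so guarantees proved for them carry over. The proof below therefore covers the finite and continuous models together.

## 3 Convex Programming Relaxation

Let $k=\lceil 1/\epsilon\rceil$. Given a target surplus $T>0$, put $\tau=T/(k+1)$. For each $S\subseteq V$ with $|S|\le k$, we define a feasibility program $CP(T,S)$.

**Variables.** We let each facility take a share $z_{ia}$ of group $a$ and quote its own price to that share, attracting volume $x_{ia}$. The variables $x_{ia},z_{ia}$ are non-negative, and are zero unless $i\in B(a)$. Let $v_i$ be the sum of $x_{ia}$ over buyer groups. The surplus and profit of facility $i$ are
$$W_i=\sum_a z_{ia}\,u_a\!\left(\frac{x_{ia}}{z_{ia}}\right)\qquad\text{and}\qquad P_i=\sum_a z_{ia}\,g_a\!\left(\frac{x_{ia}}{z_{ia}}\right),$$
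where terms with $z_{ia}=0$ are zero. By (1), $P_i\le W_i$. The *truncated surplus* is
$$w_i=W_i\ \text{ for } i\in S,\qquad w_i=\min\{W_i,\ \tau v_i/L\}\ \text{ for } i\notin S.$$

**Constraints.** The program $CP(T,S)$ is:
$$\sum_{\text{seller groups } a}x_{ia}=v_i,\qquad x_{ia}\le m_az_{ia},\qquad z_{ia}\le v_i/L\qquad\forall i,a \tag{2}$$
$$\sum_i z_{ia}\le 1\qquad\forall a \tag{3}$$
$$v_i\ge L\qquad\forall i\in S \tag{4}$$
$$\sum_i w_i\ge T,\qquad \sum_i P_i\ge 0. \tag{5}$$

The inequality $z_{ia}\le v_i/L$ stands in for thickness: a facility with little volume may take only a small share of each group.

For concave $f$, the function $zf(x/z)$ is positively homogeneous and superadditive, hence concave. So $w_i$ and $P_i$ are concave and the program is convex. Moreover, multiplying all variables of facility $i$ by $s\ge0$ preserves (2) and multiplies $v_i,W_i,w_i,P_i$ by $s$. We call this *scaling $i$ by $s$*.

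### 3.1 Feasibility of the Relaxation

**Lemma 1.** *If $0<T\le OPT$, then $CP(T,S)$ is feasible for some $S$ with $|S|\le k$.*

*Proof.* Take an optimal solution and set $z_{ia}=x_{ia}/x_a$, or $z_{ia}=0$ if $x_a=0$. Constraints (2) and (3) hold, because a facility that receives any volume has $v_i\ge L$. Whenever $z_{ia}>0$ we have $x_{ia}/z_{ia}=x_a$. Hence $\sum_iW_i=OPT$, and $\sum_iP_i$ is the profit of the solution, which is non-negative.

Scale every facility with $W_i<0$ by zero. Since $P_i\le W_i$, neither sum decreases. Each facility is still empty or has $v_i\ge L$, so $w_i\ge\min\{W_i,\tau\}\ge0$ for every choice of $S$.

If at most $k$ facilities have $W_i>\tau$, let $S$ consist of these. Then $w_i=W_i$ for all $i$, and $\sum_iw_i\ge OPT\ge T$. Otherwise, let $S$ be any $k$ of them. Then at least $k+1$ facilities have $w_i\ge\tau$, and $\sum_iw_i\ge(k+1)\tau=T$. In both cases the facilities in $S$ are non-empty, so (4) holds. ∎

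### 3.2 Structural Characterization

The *load* of node $j$ is $\sum_{i\in B(j)}v_i$. A node is *heavy* if its load is at least $L$, and *light* otherwise. A facility $i$ is *stray* if $v_i>0$ and every node of $B(i)$ is light.

Since $i\in B(i)$, a stray facility has $v_i<L$. By (4) it lies outside $S$, and therefore $w_i<\tau$.

**Lemma 2.** *From any point satisfying (2)–(4), we can compute a point that satisfies (2) and (3) and has no stray facility, by solving one LP with at most $n$ variables. The sum $\sum_iP_i$ does not decrease, and $\sum_iw_i$ decreases by at most $\tau$.*

**High-level Idea.** A stray facility sees only light nodes, whose groups are not used up. It can therefore be scaled slightly in either direction, with only the budget in the way. A single constraint cannot fix two variables, so at a vertex at most one stray facility is left.

*Proof.* Let $U$ be the set of stray facilities. Consider the following LP in variables $s_i\ge0$ for $i\in U$, with $s_i=1$ for $i\notin U$. Its coefficients are the current values of $w_i,P_i,v_i$.
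$$\max\ \sum_iw_is_i\qquad\text{s.t.}\qquad\sum_iP_is_i\ge\sum_iP_i,\qquad\sum_{i\in B(j)}v_is_i\le L\quad\text{for every light } j.$$
The all-ones vector is feasible. The feasible region is bounded, since for $i\in U$ the constraint of node $i$ gives $v_is_i\le L$. Take an optimal vertex $s$ and scale each facility $i$ by $s_i$. Neither $\sum_iw_i$ nor $\sum_iP_i$ decreases, and (2) and (4) still hold.

If a node was heavy, its ball contains no member of $U$, so its load and the shares of its groups are unchanged. If the node of group $a$ was light, the new shares of $a$ sum to at most $\sum_{i\in B(a)}v_is_i/L\le1$. So (3) still holds.

Suppose $i$ is stray after the scaling. Heavy nodes have stayed heavy, so $i\in U$. Also $s_i>0$, and every load constraint containing $s_i$ is slack. Thus the budget constraint is the only constraint involving $s_i$ that can be tight.

If there were two such facilities $i,i'$, we could move $(s_i,s_{i'})$ slightly in both directions along a line on which $P_is_i+P_{i'}s_{i'}$ is constant. This is impossible at a vertex, so at most one stray facility $i$ remains.

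This facility has $P_i\le0$. Otherwise $W_i>0$, so $w_i>0$, and raising $s_i$ would improve the objective. Now scale $i$ by zero. This does not lower $\sum_iP_i$, and it lowers $\sum_iw_i$ by less than $\tau$. Only light nodes lose load, so no other facility becomes stray. ∎

## 4 Rounding the Relaxation

### 4.1 Rounding Facilities

**Lemma 3.** *From any point that satisfies (2) and (3) and has no stray facility, we can compute a solution with radius at most $4R$, surplus at least $\sum_iW_i$, and profit at least $\sum_iP_i$.*

*Proof.* Greedily choose a maximal set $C$ of heavy nodes at pairwise distances greater than $2R$. Redirect all the flow of each non-empty facility to its nearest node in $C$.

Each non-empty facility is within $R$ of a heavy node, and that node is within $2R$ of $C$. So the facility moves at most $3R$, and the radius is at most $4R$.

If $j\in C$ and $i\in B(j)$, every other node of $C$ is farther than $R$ from $i$, so $i$ moves to $j$. Thus $j$ receives volume at least its load, which is at least $L$. Its demand and supply are equal, because they were equal at each facility that moved there.

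The totals $x_a$ are unchanged. By (2) and (3), $x_a$ is a convex combination of the points $x_{ia}/z_{ia}\in[0,m_a]$, with weights $z_{ia}$, and of the point $0$, with the remaining weight. Hence $x_a\le m_a$, and by (1),
$$u_a(x_a)\ge\sum_iz_{ia}\,u_a(x_{ia}/z_{ia}),\qquad g_a(x_a)\ge\sum_iz_{ia}\,g_a(x_{ia}/z_{ia}).$$
Summing over $a$ gives the bounds on surplus and profit. ∎

### 4.2 Final Steps and Running Time

To *test* a target $T>0$, solve $CP(T,S)$ for each of the $O(n^k)$ sets $S$. There are two outcomes.

- If no program is feasible, then $OPT<T$ by Lemma 1.
- If some program is feasible, the test *succeeds*. Since $W_i\ge w_i$, Lemmas 2 and 3 give a solution with radius at most $4R$, non-negative profit, and surplus at least $T-\tau=\frac{k}{k+1}T\ge\frac{T}{1+\epsilon}$.

The empty solution counts as a success for $T=0$. Run binary search over the multiples of $\Delta$, keeping a successful lower end and an upper end that exceeds $OPT$. After $O(\log(W_{\max}/\Delta))$ tests, we have a successful $T$ with $OPT<T+\Delta$.

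In the finite model, each $u_a$ and $g_a$ is a minimum of affine functions $b+b'x$. Each term of $W_i$ and $P_i$ is then a minimum of linear functions $bz_{ia}+b'x_{ia}$. With one auxiliary variable for each minimum, $CP(T,S)$ becomes an LP of polynomial size.

In that model, let $D$ be the product of the denominators of the values of all the $u_a$ at the attainable volumes. Then $\log D$ is polynomial in the input size, and $OPT$ is a multiple of $1/D$. Taking $\Delta=1/D$ therefore gives $OPT\le T$. We have proved the following.

**Theorem 4.** *For every constant $\epsilon>0$, Two-sided Facility Location has a $(4,1+\epsilon)$ approximation algorithm. In the finite model, it runs in polynomial time and has no additive error. In general, for any $\Delta>0$, it solves $O\big(n^{\lceil1/\epsilon\rceil}\log\frac{W_{\max}}{\Delta}\big)$ convex programs and returns a solution with radius at most $4R$, non-negative profit, and surplus at least $(OPT-\Delta)/(1+\epsilon)$.*

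For continuous distributions, the programs are solved to additive accuracy, as in [1]. Appendix A shows that this takes polynomial time even for exponentially small error, and that rounding does not amplify the error.

## 5 Conclusions

Lemmas 1–3 use the inequality $g_a\le u_a$ only through the implication $P_i>0\Rightarrow W_i>0$. They therefore also apply to the objectives of profit, where $W_i=P_i$, and volume of trade, where $W_i=v_i$.

Two questions remain. The hardness result of [1] applies to distance factors below $2$, which leaves a gap between $2$ and $4$. It would also be interesting to avoid enumerating $S$, and so obtain a running time polynomial in $1/\epsilon$.

## References

[1] R. Alijani, S. Banerjee, S. Gollapudi, K. Kollias, and K. Munagala. Two-sided facility location. arXiv:1711.11392, 2017.

[2] R. Alijani, S. Banerjee, S. Gollapudi, K. Kollias, and K. Munagala. The segmentation-thickness tradeoff in online marketplaces. *Proc. ACM Meas. Anal. Comput. Syst.* (SIGMETRICS), 2019.

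[3] S. Ahmadian and C. Swamy. Approximation algorithms for clustering problems with lower bounds and outliers. *ICALP*, 2016.

[4] A. Frangioni and C. Gentile. Perspective cuts for a class of convex 0–1 mixed integer programs. *Math. Program.* 106, 2006.

[5] A. M. Frieze and M. R. B. Clarke. Approximation algorithms for the $m$-dimensional 0–1 knapsack problem: worst-case and probabilistic analyses. *European J. Oper. Res.* 15, 1984.

[6] M. Grötschel, L. Lovász, and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.

[7] S. Guha, A. Meyerson, and K. Munagala. Hierarchical placement and network design problems. *FOCS*, 2000.

[8] D. G. Harris, T. Pensyl, A. Srinivasan, and K. Trinh. A lottery model for center-type problems with outliers. *APPROX*, 2017. arXiv:1710.00287.

[9] D. S. Hochbaum and D. B. Shmoys. A unified approach to approximation algorithms for bottleneck problems. *J. ACM* 33, 1986.

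[10] D. R. Karger and M. Minkoff. Building Steiner trees with incomplete global knowledge. *FOCS*, 2000.

[11] A. Meyerson. Profit-earning facility location. *STOC*, 2001.

[12] R. B. Myerson and M. A. Satterthwaite. Efficient mechanisms for bilateral trading. *J. Econ. Theory* 29, 1983.

[13] S. Sahni. Approximate algorithms for the 0/1 knapsack problem. *J. ACM* 22, 1975.

[14] D. B. Shmoys, É. Tardos, and K. Aardal. Approximation algorithms for facility location problems. *STOC*, 1997.

## A Solving the Relaxation for Continuous Distributions

Assume that $L$ and the $m_a$ are rational, and that $u_a$ and $g_a$ can be evaluated to any precision in time polynomial in the number of bits. We use the following standard form of the ellipsoid method.

> Let $\Pi$ be a non-empty rational polytope, and let $\Phi:\Pi\to[-M,M]$ be concave and computable to any precision. One can find a rational point of $\Pi$ at which $\Phi$ is within $\delta$ of its supremum, in oracle time polynomial in the encoding length of $\Pi$, $\log M$ and $\log(1/\delta)$.

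This is the reduction from weak optimization to weak membership [6, Section 4.3]. It is applied to the region under the graph of $\Phi$, over the affine hull of $\Pi$, and is followed by a small step toward an interior point.

Let $\Pi$ be the polytope given by (2)–(4), skipping any $S$ for which it is empty, and let
$$\Phi=\min\Big\{\sum_iw_i-T,\ \sum_iP_i\Big\}.$$
If $CP(T,S)$ is feasible, we obtain a point of $\Pi$ with $\Phi\ge-\delta$. At the computed point, take rational lower estimates $\tilde w_i\le w_i$ and $\tilde P_i\le P_i$, each accurate to $\delta/n$. If necessary, raise $\tilde w_i$ to $\min\{\tilde P_i,\tau v_i/L\}$, which is still at most $w_i$. Declare success if
$$\sum_i\tilde w_i\ge T-2\delta\qquad\text{and}\qquad\sum_i\tilde P_i\ge-2\delta.$$
As before, failure for every $S$ implies $OPT<T$.

After a success, run the proof of Lemma 2 on the estimates, scaling them along with their facilities. That proof needs only that a stray facility has $\tilde w_i<\tau$, and has $\tilde w_i>0$ whenever $\tilde P_i>0$. Both hold. By homogeneity, the scaled estimates remain lower bounds on the true values.

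Lemma 3 then gives a solution that meets the radius bound $4R$, flow balance and the lower bound $L$ exactly. Its surplus is at least $T/(1+\epsilon)-2\delta$ and its profit is at least $-2\delta$. For constant $\epsilon$, the total running time is polynomial in the input size, $\log(1/\Delta)$ and $\log(1/\delta)$.

The tolerance on profit can instead be placed on the benchmark. Subtract $2\delta$ from the total profit in $\Phi$ and in the success test. The output is then exactly budget balanced, and it competes with every solution of radius at most $R$ and profit at least $2\delta$. With approximate evaluations some such tolerance is unavoidable, since the only non-empty solution may have profit exactly zero.
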